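\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qz}{\mathbb{Q}}
\newcommand{\hot}{\mathbin{\overline{\otimes}}}

\title{Full factors with vanishing $L^2$-cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Thom proved that the $L^2$-Betti numbers of Connes and Shlyakhtenko vanish for von Neumann algebras with diffuse center. We show that the center can be replaced by diffuse abelian algebras which vary with a finite dimensional sub-algebra. The weaker hypothesis is compatible with the absence of central sequences: every tracial von Neumann algebra embeds into a full ${\rm II}_1$ factor all of whose $L^2$-Betti numbers vanish. These factors are not separable. By a different method, every separable tracial von Neumann algebra embeds into a separable full factor with vanishing first $L^2$-Betti number. No continuity is imposed on cocycles.
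\end{abstract}

\maketitle

\section{Introduction}

To a von Neumann algebra $M$ with a faithful normal tracial state $\tau$, A. Connes and D. Shlyakhtenko \cite{CS} attach the numbers
\[\beta^{(2)}_k(M)=\dim_{M\hot M^o}\Tor_k^{M\otimes M^o}(M\hot M^o,M)\in[0,\infty].\]
The tensor product $M\otimes M^o$ is algebraic, and the dimension is that of W. L\"uck \cite{L}. Let $\cU^e$ be the ring of operators affiliated with $M\hot M^o$. A. Thom showed that $\beta_k^{(2)}(M)=0$ if and only if the Hochschild cohomology group $H^k(M,\cU^e)$ is zero, see Corollaries 3.3 and 3.7 in \cite{T}.
\mn
Theorem 2.2 in \cite{T} states that all these numbers vanish if $M$ has diffuse center. Factors are much harder to treat, see the discussion in \cite{AK}. S. Popa and S. Vaes \cite{PV2} proved that every \emph{continuous} derivation $M\to\cU^e$ is inner, but this does not determine $\beta_1^{(2)}(M)$. Indeed, J. Huang, K. Kudaybergenov, F. Sukochev and B. Yan \cite{HKSY} recently showed that $\beta_1^{(2)}(LF_n)=\infty$ for $2\leq n<\infty$.
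\mn
We extend Thom's theorem to a class of algebras which contains \emph{full} factors, that is, ${\rm II}_1$ factors without property $\Gamma$. In such a factor even the asymptotically central elements are trivial. We prove the following.
\begin{enumerate}
\item All $L^2$-Betti numbers of $M$ vanish if $M$ has \emph{locally diffuse center} in the sense of Definition \ref{local} (Theorem \ref{criterion}).
\item Every tracial von Neumann algebra embeds into a full ${\rm II}_1$ factor $M$ with $\beta_k^{(2)}(M)=0$ for all $k\geq0$ (Theorem \ref{full}).
\item Every separable tracial von Neumann algebra embeds into a \emph{separable} full ${\rm II}_1$ factor $M$ with $\beta_1^{(2)}(M)=0$ (Theorem \ref{separable}).
\end{enumerate}
The factors in (2) are not separable. We are not aware of an earlier vanishing theorem in positive degree for the algebraic $L^2$-Betti numbers of a full factor.
\mn
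Our examples are iterated amalgamated free products, which are kept full by an irreducible subfactor with property (T). This scheme is due to I. Chifan, A. Ioana and S. Kunnawalkam Elayavalli \cite{CIK}, see also \cite{GJKP}. They use it to join unitaries in an ultrapower by chains of commuting Haar unitaries. Such chains control derivations of the ultrapower through Lemma 6.5 in \cite{T}. They do not by themselves control higher cocycles, or discontinuous derivations of the separable factor.
\mn
In Section 2 we resolve the bi-module $M$ by means of its finite dimensional sub-algebras and prove (1). Section 3 contains the construction for (2). Section 4 deals with derivations and proves (3). What remains open is recorded in Section 5.
\mn
Throughout, von Neumann algebras come with a faithful normal tracial state. Inclusions are unital and preserve the trace. Separable means that the predual is separable, and this is assumed only where it is stated. Bi-modules over $M$ are regarded as left $M\otimes M^o$-modules.

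\section{Locally diffuse center}

Our starting point is the following result.

\begin{theorem}[Thom, Theorem 2.2 in \cite{T}]\label{thom}
If the center of a von Neumann algebra $N$ is diffuse, then $\beta_k^{(2)}(N)=0$ for all $k\geq0$.
\end{theorem}

\begin{definition}\label{local}
A von Neumann algebra $M$ has locally diffuse center if, for every finite set $\cP$ of finite dimensional $*$-sub-algebras of $M$, there are diffuse abelian von Neumann sub-algebras $A_F\subset M$, $F\in\cP$, such that
\[[A_F,F]=0\quad\mbox{and}\quad[A_F,A_E]=0,\qquad\forall E,F\in\cP\mbox{ with }E\subset F.\]
\end{definition}

If the center of $M$ is diffuse, we may take it for every $A_F$. In general, nothing is required of $A_E$ and $A_F$ when $E$ and $F$ are incomparable.

\begin{theorem}\label{criterion}
Let $M$ be a von Neumann algebra with locally diffuse center. Then
\[\beta_k^{(2)}(M)=0,\qquad\forall k\geq0.\]
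\end{theorem}

\subsection{Negligible complexes}

Zero-dimensional modules are closed under sub-modules, quotients, extensions and sums. By Theorem 2.4 in \cite{S}, a module is zero-dimensional if and only if each of its elements is annihilated by projections of trace arbitrarily close to $1$. Hence, for any inclusion $N\subset M$, the functor $M\otimes_N-$ preserves zero-dimensionality.

Moreover, $M$ is flat over $N$ on either side. Indeed, suppose that $xa=0$ for a row $x$ over $M$ and a column $a$ over $N$, and let $e\in M_n(N)$ be the range projection of $a$. Then $x=x(1-e)$ and $(1-e)a=0$, which verifies the equational criterion for flatness.
\mn
For a non-negatively graded complex $C$ of $M$-bi-modules, let $T_k(C)$ be the $k$-th hyper-Tor group of $M\hot M^o$ and $C$ over $M\otimes M^o$, see Section 5.7 in \cite{W}. It is a left $M\hot M^o$-module and commutes with directed unions. Viewing a bi-module as a complex in degree zero, we have $\beta_k^{(2)}(M)=\dim T_k(M)$.

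We call $C$ \emph{negligible} if $T_k(C)$ is zero-dimensional for all $k$. By the two hyper-Tor spectral sequences, $C$ is negligible if all $C_j$ are negligible, and also if all $H_j(C)$ are negligible.

\begin{lemma}\label{negligible}
The following $M$-bi-modules are negligible:
\begin{enumerate}
\item every bi-module $L$ which is zero-dimensional as a left $M$-module, and
\item $M\otimes_NM$, where $N\subset M$ is a von Neumann sub-algebra with diffuse center.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bar resolution of $L$ as a right $M$-module is a resolution by the bi-modules
\[L\otimes M^{\otimes j}\otimes M\cong(M\otimes M^o)\otimes_M(L\otimes M^{\otimes j}),\]
where $M$ acts from the left on $L$ and from the right on the last factor. By flatness, $T_k$ vanishes on these for $k>0$. Their $T_0$ is a direct sum of copies of the zero-dimensional module $(M\hot M^o)\otimes_ML$.

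(2) We have $M\otimes_NM=(M\otimes M^o)\otimes_{N\otimes N^o}N$. The module $M\otimes M^o$ is flat over $N\otimes N^o$, being a tensor product of flat modules. Since $M\hot M^o$ is flat over $N\hot N^o$, we get
\[T_k(M\otimes_NM)\cong(M\hot M^o)\otimes_{N\hot N^o}\Tor_k^{N\otimes N^o}(N\hot N^o,N).\]
This module is zero-dimensional by Theorem \ref{thom}.
\end{proof}

\subsection{A resolution by finite dimensional sub-algebras}

The conclusion of the next lemma is known in quantum error correction as the Knill--Laflamme condition \cite{KL}.

\begin{lemma}\label{compress}
Assume that the center of $M$ is atomic. Let $W\subset M$ be a finite dimensional subspace and let $e\in M$ be a non-zero projection. There is a non-zero projection $q\leq e$ with $qWq\subset\Cz q$.
\end{lemma}

\begin{proof}
After shrinking $e$, we may assume that $eMe$ is a factor. The conclusion passes to sub-projections, so it suffices to treat $W=\Cz w$ with $w=w^*$.

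If $ewe\in\Cz e$, take $q=e$. Otherwise there are a real number $t$ and $\gamma>0$ such that the spectral projections $e_+$ and $e_-$ of $b=e(w-t)e$ for $[\gamma,\infty)$ and $(-\infty,-\gamma]$ are both non-zero. Choose a partial isometry $v\neq0$ with $v^*v\leq e_+$ and $vv^*\leq e_-$. Put $a=|b|^{-1/2}(v^*v+v)$, where the inverse is taken on $e_++e_-$. Then $a\neq0$ and
\[a^*ba=(v^*v+v)^*(e_+-e_-)(v^*v+v)=v^*v-v^*v=0.\]
The range projection $q\leq e$ of $a$ therefore satisfies $qwq=tq$.
\end{proof}

For a set $\cP$ of finite dimensional $*$-sub-algebras of $M$, put
\[C_j(\cP)=\bigoplus_{F_0\subset\dots\subset F_j}M\otimes_{F_0}M.\]
The sum runs over chains in $\cP$, with repetitions allowed. We write $[F_0,\dots,F_j;x\otimes y]$ for the elementary tensors and define
\[d[F_0,\dots,F_j;x\otimes y]=\sum_{i=0}^j(-1)^i[F_0,\dots,\widehat{F_i},\dots,F_j;x\otimes y].\]
The term $i=0$ uses the quotient map $M\otimes_{F_0}M\to M\otimes_{F_1}M$. This is a complex of bi-modules, and multiplication gives an augmentation $C_0(\cP)\to M$. Let $\cF$ be the set of \emph{all} finite dimensional $*$-sub-algebras of $M$.

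\begin{proposition}\label{resolution}
If the center of $M$ is atomic, then all homology groups of the augmented complex $C(\cF)\to M$ are zero-dimensional as left $M$-modules.
\end{proposition}

\begin{proof}
The augmentation is surjective. Let $c\in C_j(\cF)$, $j\geq0$, be a cycle of the augmented complex. It lies in $C_j(\cP)$ for a finite set $\cP$. Write $c$ as a finite sum of terms $[F_0,\dots,F_j;x\otimes y]$, and let $V$ be the span of $1$ and the elements $x$ which occur. Products of subspaces will denote linear spans.

Suppose that $q$ is a projection with
\begin{equation}\label{code}
qVFV^*q\subset\Cz q,\qquad\forall F\in\cP.
\end{equation}
We show that $qc$ is a boundary, using a conical contraction in the manner of D. Quillen \cite{Q}. For $F\in\cP$, put
\[\phi(F)=F+FV^*qVF.\]
By \eqref{code}, this is a finite dimensional $*$-algebra. It contains $F$ and $qV$, and $\phi\colon\cP\to\cF$ preserves inclusions. Applying $\phi$ to all entries of a chain gives a chain map $\phi_*\colon C(\cP)\to C(\cF)$. It is homotopic to the inclusion through
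\[[F_0,\dots,F_j;\xi]\mapsto\sum_{i=0}^j(-1)^i[F_0,\dots,F_i,\phi(F_i),\dots,\phi(F_j);\xi].\]
Thus $qc$ is homologous to $c'=q\phi_*(c)$.

Let $K\to M$ be the augmented chain complex of the poset $\cF$ with constant coefficients $M$. It is exact, because $\Cz$ is the least element of $\cF$. The maps $x\otimes y\mapsto xy$ and $y\mapsto1\otimes y$ define maps of augmented complexes of vector spaces
\[\mu\colon C(\cF)\to K,\qquad\iota\colon K\to C(\cF).\]
For $x\in V$ we have $qx\otimes y=1\otimes qxy$ in $M\otimes_{\phi(F_0)}M$. Hence $c'=\iota\mu(c')$. The cycle $\mu(c')$ is a boundary in $K$, so $c'$ and $qc$ are boundaries.

By Lemma \ref{compress}, every non-zero projection dominates a non-zero projection satisfying \eqref{code}. A maximal orthogonal family of such projections has sum $1$. Its finite partial sums annihilate the class of $c$, and their traces tend to $1$.
\end{proof}

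\begin{proof}[Proof of Theorem \ref{criterion}]
Choose a central projection $z$ such that $Mz$ has diffuse center and $M(1-z)$ has atomic center. The second summand has locally diffuse center: apply Definition \ref{local} to the algebras $\Cz z\oplus F$ and cut by $1-z$. By Theorem \ref{thom} and the formula for direct sums, Proposition 2.5 in \cite{CS}, we may assume that the center of $M$ is atomic.

By Proposition \ref{resolution} and Lemma \ref{negligible}(1), the mapping cone of $C(\cF)\to M$ is negligible. Therefore
\begin{equation}\label{onto}
T_k(C(\cF))\to T_k(M)
\end{equation}
has zero-dimensional cokernel.

Let $\cP\subset\cF$ be finite and choose algebras $A_F$ as in Definition \ref{local}. Let $N_F$ be the von Neumann algebra generated by $F$ and all $A_E$ with $E\in\cP$, $E\subset F$. Then $E\subset F$ implies $N_E\subset N_F$. The center of $N_F$ contains $A_F$, so it is diffuse. The augmentation $C(\cP)\to M$ factors through the complex with terms
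\[\bigoplus_{F_0\subset\dots\subset F_j}M\otimes_{N_{F_0}}M\]
and the same formula for the differential. This complex is negligible by Lemma \ref{negligible}(2). Hence $T_k(C(\cP))$ has zero-dimensional image in $T_k(M)$.

The image of \eqref{onto} is the directed union of these images, so it is zero-dimensional as well. It follows that $\dim T_k(M)=0$.
\end{proof}

\section{Full factors}

\subsection{Soft algebras}

We fix the property (T) factor $Q=L({\rm SL}_3(\Zz))$, see \cite{CJ}. Suppose that $Q\subset pMp$ and $N\subset M$. One writes $Q\prec_MN$ if there are a normal, possibly non-unital, $*$-homomorphism $\theta\colon Q\to M_n(N)$ and a non-zero row $v$ over $pM$ with $xv=v\theta(x)$ for all $x\in Q$. By Popa's criterion, Theorem 2.1 and Corollary 2.3 in \cite{Po}, this holds whenever $\|E_N(u)\|_2$ is bounded away from zero on the unitaries of $Q$.

We need two results on amalgamated free products. They follow from Theorems 1.1 and 4.3 in \cite{IPP}. For the second, see also Theorem 5.4 in \cite{PV1}.

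\begin{theorem}[Ioana--Peterson--Popa]\label{ipp}
Let $M=M_1*_BM_2$.
\begin{enumerate}
\item If $Q\subset M_1$ and $Q\not\prec_{M_1}B$, then $Q'\cap M\subset M_1$.
\item If $M$ is separable and $Q\subset pMp$, then $Q\prec_MM_1$ or $Q\prec_MM_2$.
\end{enumerate}
\end{theorem}

\begin{definition}
A von Neumann algebra $N$ is soft if it is separable and, for every $n$, each normal, possibly non-unital, $*$-homomorphism $Q\to M_n(N)$ is zero. A von Neumann algebra $M\supset Q$ is admissible if $Q'\cap M=\Cz$.
\end{definition}

\begin{lemma}\label{soft}
Finite dimensional algebras are soft. If $N$ is soft, then so are $M_d(N)$ and $N\hot L\Zz$. An amalgamated free product of two soft algebras is soft.
\end{lemma}

\begin{proof}
The claims on finite dimensional algebras and on $M_d(N)$ are clear.

Suppose that $Q$ sits in a corner of $M_n(N)\hot L^\infty[0,1]$. The dyadic conditional expectations onto $M_n(N)\otimes\Cz^{2^j}$ converge to the identity pointwise in $\|\cdot\|_2$. By property (T), they converge uniformly on the unit ball of $Q$. Thus $Q\prec M_n(N)\otimes\Cz^{2^j}$ for large $j$, and $N$ is not soft.

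The last claim follows from Theorem \ref{ipp}(2), applied to
\[M_n(N_1*_BN_2)=M_n(N_1)*_{M_n(B)}M_n(N_2).\qedhere\]
\end{proof}

For $N\subset M$ and $C=L\Zz$ or $C=M_d(\Cz)$, we put
\[M[N;C]=M*_N(N\hot C).\]
This adjoins to $M$ a copy of $C$ which commutes with $N$. If $N\subset P\subset M$, then $P$ and this copy of $C$ generate $P[N;C]$.

\begin{lemma}\label{admissible}
Every admissible algebra is a full ${\rm II}_1$ factor. The following algebras are admissible:
\begin{enumerate}
\item $Q*P$, for any von Neumann algebra $P$,
\item $M[N;C]$, if $M$ is admissible and $N\subset M$ is soft, and
\item the tracial inductive limit of a chain of admissible algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ is admissible, the conjugation action of ${\rm SL}_3(\Zz)$ on $L^2(M)\ominus\Cz$ has no non-zero invariant vector. Property (T) gives a finite set $S$ of group elements and $\kappa>0$ such that
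\[\|x-\tau(x)\|_2\leq\kappa\max_{g\in S}\|u_gx-xu_g\|_2,\qquad\forall x\in M.\]
So $M$ is a factor without property $\Gamma$.

Statements (1) and (2) follow from Theorem \ref{ipp}(1). For (3), let $x$ in the limit commute with $Q$. Its conditional expectations onto the members of the chain commute with $Q$, so they are scalar. They converge to $x$ in $\|\cdot\|_2$.
\end{proof}

\subsection{Vanishing in all degrees}

\begin{theorem}\label{full}
Every von Neumann algebra $P$ embeds into a full ${\rm II}_1$ factor $M$ with locally diffuse center. In particular,
\[\beta_k^{(2)}(M)=0\quad\mbox{and}\quad H^k(M,\cU^e)=0,\qquad\forall k\geq0.\]
\end{theorem}

\begin{proof}
Let $M^0$ be admissible and let $\cP=\{F_1,\dots,F_m\}$ be a set of finite dimensional $*$-sub-algebras of $M^0$. We first construct an admissible extension which contains algebras $A_F$, $F\in\cP$, as in Definition \ref{local}.

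Choose the numbering so that $F_i\subset F_j$ implies $i\leq j$. We construct admissible algebras $M^0\subset M^1\subset\dots\subset M^m$ and copies $A_i\subset M^i$ of $L\Zz$, such that the algebras
\[N_{j,i}=W^*\Big(F_j\cup\bigcup\{A_l:\ l\leq i,\ F_l\subset F_j\}\Big),\qquad1\leq j\leq m,\]
are soft. For $i=0$ they are finite dimensional. Given $M^{i-1}$, put
\[M^i=M^{i-1}[N_{i,i-1};L\Zz],\]
and let $A_i$ be the new copy of $L\Zz$. The algebra $M^i$ is admissible by Lemma \ref{admissible}. If $F_i\not\subset F_j$, then $N_{j,i}=N_{j,i-1}$. If $F_i\subset F_j$, then $N_{i,i-1}\subset N_{j,i-1}$, so that
\[N_{j,i}=N_{j,i-1}[N_{i,i-1};L\Zz].\]
This algebra is soft by Lemma \ref{soft}, which completes the induction. By construction, $A_i$ commutes with $F_i$ and with every $A_l$ for which $F_l\subset F_i$.

Now well-order all such sets $\cP$ in $M^0$ and treat them in turn, taking inductive limits at limit ordinals. This gives an admissible extension $(M^0)^+$ which works for all of them.

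Finally, put $M_0=Q*P$ and $M_{\alpha+1}=M_\alpha^+$, and again take inductive limits at limit ordinals. The algebra $M=M_{\omega_1}$ is admissible, hence a full factor. Each element of $M$ is a $\|\cdot\|_2$-limit of a sequence from $\bigcup_{\alpha<\omega_1}M_\alpha$, so it already belongs to this union. Thus every finite set of finite dimensional sub-algebras lies in some $M_\alpha$, and the required algebras $A_F$ exist in $M_{\alpha+1}$. Theorem \ref{criterion} applies.
\end{proof}

\section{Derivations}

The last proof used that completing a chain of length $\omega_1$ adds no elements. A countable construction does add elements, and a derivation into $\cU^e$ need not be determined by its values on a dense sub-algebra. For a separable example we will therefore express certain infinite sums by finite algebraic identities.

\subsection{Rank estimates}

We write $\rk(x)$ for the trace of the support projection of an affiliated operator $x$. The rank is sub-additive and satisfies
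\[\rk(x)+\rk(y)-1\leq\rk(xy)\leq\min\{\rk(x),\rk(y)\}.\]
Let $\Delta\colon M\to\cU^e$ be a derivation, i.e. a linear map with $\Delta(ab)=(a\otimes1)\Delta(b)+(1\otimes b^o)\Delta(a)$. Writing $x=xe$, with $e$ the support of $x$, gives the estimate of Lemma 4.2 in \cite{T}:
\begin{equation}\label{lipschitz}
\rk\Delta(x)\leq2\rk(x).
\end{equation}
Put $\partial(a)=a\otimes1-1\otimes a^o$. The inner derivations are the maps $a\mapsto\partial(a)\xi$, and
\begin{equation}\label{bracket}
\Delta([a,z])=\partial(a)\Delta(z)-\partial(z)\Delta(a).
\end{equation}
If $u$ is a Haar unitary, then $\partial(u)$ is invertible in $\cU^e$. Hence we can achieve $\Delta(u)=0$ by subtracting an inner derivation. In that case $\Delta$ vanishes on the commutant of $u$ by \eqref{bracket}, as in Lemma 6.5 of \cite{T}.

\subsection{Two commutator equations}

The matrices in the next lemma are truncations of the vector fields which define Chen's iterated integrals. Words are taken in the letters $1$ and $2$, and $|\alpha|$ is the length of a word $\alpha$.

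\begin{lemma}\label{matrices}
Let $L\geq1$ and $\varepsilon,\rho>0$. For some $d$, there are strictly upper triangular $X_1,X_2\in M_d(\Cz)$ of norm at most $\rho$, matrices $t_\alpha\in M_d(\Cz)$ for $|\alpha|\leq L$, and a projection $p\in M_d(\Cz)$ of normalized trace at least $1-\varepsilon$, such that $t_\emptyset=1$ and
\[[X_i,t_{j\alpha}]\,p=\delta_{ij}\,t_\alpha\,p,\qquad i,j\in\{1,2\},\quad|\alpha|<L.\]
\end{lemma}

\begin{proof}
Consider polynomials in commuting variables $\xi_\alpha$, $1\leq|\alpha|\leq L$, and put $\xi_\emptyset=1$. Give $\xi_\alpha$ the weight $|\alpha|$. The derivations
\[X_i=\sum_{|\alpha|<L}\xi_\alpha\frac{\partial}{\partial\xi_{i\alpha}}\]
lower the weight by one and satisfy $X_i(\xi_{j\alpha})=\delta_{ij}\xi_\alpha$.

Let $H_r$ be the space of polynomials of weight at most $r$. Take the monomials, ordered by increasing weight, as an orthonormal basis. Then $X_1$ and $X_2$ are strictly upper triangular on $H_r$. Let $t_\alpha$ be multiplication by $\xi_\alpha$ followed by projection onto $H_r$, and let $p$ be the projection onto $H_{r-L}$. No truncation occurs on $H_{r-L}$, so the stated identity is the Leibniz rule.

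Since $\dim H_r$ is asymptotic to a constant times a power of $r$, the trace of $p$ tends to $1$ as $r\to\infty$. To obtain the norm bound, replace $X_i$ by $\lambda X_i$ and $t_\alpha$ by $\lambda^{-|\alpha|}t_\alpha$ for small $\lambda>0$.
\end{proof}

\begin{proposition}\label{series}
For every $\varepsilon>0$ there are integers $d_n\geq1$, $n\geq0$, and numbers $0<\eta_n\leq2^{-n}$, $n\geq1$, with the following property. Let $M$ be a von Neumann algebra and let $\Delta\colon M\to\cU^e$ be a derivation which vanishes on a Haar unitary $u$. Suppose that
\begin{enumerate}
\item $D_n\cong M_{d_n}(\Cz)$, $n\geq0$, are $*$-sub-algebras of $M$ which commute with each other and with $u$, and
\item $h_n\in M$, $n\geq1$, satisfies $\|h_n\|\leq\eta_n$ and commutes with $D_m$ for all $m\geq n$.
\end{enumerate}
Then $h=\sum_{n\geq1}h_n$ satisfies $\rk\Delta(h)\leq5\varepsilon$.
\end{proposition}

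\begin{proof}
We will find $a_1,a_2$ commuting with $u$, and $z\in M$, such that $[a_1,z]=h$ and $[a_2,z]=0$ up to errors of small rank.

We first choose matrices which depend only on $\varepsilon$. Let $d_0\geq\max\{2,1/\varepsilon\}$, and let $J\in M_{d_0}(\Cz)$ be the nilpotent Jordan block. Its commutant has dimension $d_0$, so $\rk\partial(J)=1-1/d_0$. Let $\sigma$ be the least non-zero singular value of $\partial(J)$. Put $X_1^0=0$ and $X_2^0=J$. For $n\geq1$, apply Lemma \ref{matrices} recursively with the parameters
\[L_n=2(d_0+\dots+d_{n-1}),\qquad2^{-n}\varepsilon,\qquad2^{-n-2}\sigma.\]
This gives $d_n$, $X_i^n$, $t_\alpha^n$ and $p_n$, where the superscript is an index.

Regard these matrices as elements of $D_n$ and put $a_i=\sum_{n\geq0}X_i^n$. The elements $a_i$ commute with $u$, so $\Delta(a_i)=0$. Since $\|\partial(a_2)-\partial(J)\|\leq\sigma/2$, the operator $\partial(a_2)$ is injective on the support of $\partial(J)$. Hence
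\begin{equation}\label{large}
\rk\partial(a_2)\geq1-\varepsilon.
\end{equation}

Fix $n\geq1$ and put $b_i=\sum_{m<n}X_i^m$. Every product of $L_n/2$ factors from $\{b_1,b_2\}$ is zero. Indeed, each term in its expansion contains, for some $m<n$, at least $d_m$ strictly upper triangular matrices from $D_m$. For non-empty words $\alpha$, define
\[y_1=h_n,\qquad y_2=0,\qquad y_{i\alpha}=-[b_i,y_\alpha].\]
If $|\alpha|\geq L_n$, each term of $y_\alpha$ has at least $L_n/2$ factors on one side of $h_n$, so $y_\alpha=0$. Put
\[z_n=\sum_{1\leq|\alpha|\leq L_n}y_\alpha t_\alpha^n.\]
All $y_\alpha$ commute with $D_m$ for $m\geq n$. Therefore
\begin{align*}
[a_i,z_n]\,p_n&=\sum_{1\leq|\alpha|\leq L_n}\big([b_i,y_\alpha]\,t_\alpha^n+y_\alpha[X_i^n,t_\alpha^n]\big)p_n\\
&=-\sum_{1\leq|\alpha|<L_n}y_{i\alpha}t_\alpha^np_n+\sum_{0\leq|\alpha|<L_n}y_{i\alpha}t_\alpha^np_n=y_ip_n.
\end{align*}
Moreover, $\|z_n\|\leq c_n\|h_n\|$ for a constant $c_n\geq1$ which depends only on the chosen matrices. We set $\eta_n=2^{-n}/c_n$.

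Now $z=\sum_nz_n$ converges in norm. The projection $p=\bigwedge_np_n$ has trace at least $1-\varepsilon$, and
\[([a_1,z]-h)p=0,\qquad[a_2,z]p=0.\]
By \eqref{lipschitz} and \eqref{bracket}, we obtain
\[\rk\big(\partial(a_1)\Delta(z)-\Delta(h)\big)\leq2\varepsilon,\qquad\rk\big(\partial(a_2)\Delta(z)\big)\leq2\varepsilon.\]
The second estimate and \eqref{large} give $\rk\Delta(z)\leq3\varepsilon$. The first then gives the claim.
\end{proof}

\subsection{A separable example}

In Proposition \ref{series}, the algebras $D_n$ commute asymptotically with $h$. In a full factor this cannot be arranged for all elements simultaneously. We will instead write a given series as a polynomial in six others, each of which has its own sequence of matrix algebras.

\begin{theorem}\label{separable}
Every separable von Neumann algebra $P$ embeds into a separable full ${\rm II}_1$ factor $M$ such that every derivation $M\to\cU^e$ is inner. Equivalently, $\beta_1^{(2)}(M)=0$.
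\end{theorem}

\begin{proof}
\emph{Construction of $M$.} A contraction $b$ in a finite von Neumann algebra is the mean of the two unitaries $v(|b|\pm i\sqrt{1-|b|^2})$, where $b=v|b|$ with $v$ unitary. Hence every countable subset of a separable von Neumann algebra lies in a countable, weakly dense $*$-sub-algebra over $\Qz(i)$ in which each contraction is the mean of two unitaries.

Starting from $M_0=Q*P$, we construct separable algebras $M_0\subset M_1\subset\cdots$ and increasing countable sub-algebras $\cD_k\subset M_k$ of this kind. Put $\cD=\bigcup_k\cD_k$. We arrange the following.
\begin{itemize}
\item[(a)] For even $k$, we have $M_{k+1}=M_k*L\Zz$, and the new Haar unitary belongs to $\cD_{k+1}$.
\item[(b)] For every $d$ and every finite $Y\subset\cD$ with $W^*(Y)$ soft, there is an odd $k$ such that $Y\subset\cD_k$ and $M_{k+1}=M_k[W^*(Y);M_d(\Cz)]$. The new matrix units belong to $\cD_{k+1}$.
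\end{itemize}
Each stage creates only countably many pairs $(Y,d)$, so all of them can be treated by a diagonal enumeration. By Lemma \ref{admissible}, the inductive limit $M$ is a separable full factor.

Let $\Delta\colon M\to\cU^e$ be a derivation and fix a Haar unitary $u\in\cD$. We may assume that $\Delta(u)=0$, and we have to prove that $\Delta=0$. Fix $\varepsilon>0$, take $d_n$ and $\eta_n$ from Proposition \ref{series}, and choose rational numbers $0<\lambda_n\leq\eta_n$.
\mn
\emph{Series of unitaries.} We claim that, for arbitrary unitaries $w_n\in\cD$,
\begin{equation}\label{claim}
\rk\Delta\Big(\sum_{n\geq1}\lambda_n^2w_n\Big)\leq30\varepsilon.
\end{equation}
We construct Haar unitaries $s_n\in\cD$ and, for $1\leq l\leq6$, increasing finite sets $Y_{l,n}\subset\cD$ which generate soft algebras. By (b), there is a copy $D_{l,0}$ of $M_{d_0}(\Cz)$ which commutes with $u$. Let $Y_{l,0}$ consist of $u$ and the matrix units of $D_{l,0}$.

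At step $n\geq1$, choose unitaries $e_n,e_n',f_n,f_n'\in\cD$ with
\[\sum_{m<n}\lambda_ms_m^*=\tfrac12(e_n+e_n'),\qquad\sum_{m<n}\lambda_ms_mw_m=\tfrac12(f_n+f_n').\]
This is possible because both sums are contractions in $\cD$. Take an even $k$ such that $M_k$ contains $w_n$ and everything chosen so far. Let $s_n$ be the Haar unitary given by (a), and put
\[(v_{1,n},\dots,v_{6,n})=(s_n^*,\ s_nw_n,\ e_ns_nw_n,\ e_n's_nw_n,\ s_n^*f_n,\ s_n^*f_n').\]

Each single $v=v_{l,n}$ is a Haar unitary which is free from $M_k$. Indeed, this property means that $\tau(x_0v^{r_1}x_1\cdots v^{r_j}x_j)=0$ whenever $j\geq1$, $r_i=\pm1$, $x_i\in M_k$, and $\tau(x_i)=0$ at every change of sign. This condition is preserved when $v$ is inverted, or multiplied on either side by a unitary of $M_k$. Consequently,
\[W^*(Y_{l,n-1},v_{l,n})\cong W^*(Y_{l,n-1})*L\Zz\]
is soft. By (b), it commutes with a copy $D_{l,n}$ of $M_{d_n}(\Cz)$ whose matrix units lie in $\cD$. Let $Y_{l,n}$ consist of $Y_{l,n-1}$, $v_{l,n}$ and these matrix units. It generates a matrix algebra over a soft algebra, so the induction continues.

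For each $l$, Proposition \ref{series} applies to the algebras $D_{l,n}$ and the elements $\lambda_nv_{l,n}$. Hence $g_l=\sum_n\lambda_nv_{l,n}$ satisfies $\rk\Delta(g_l)\leq5\varepsilon$. Split the absolutely convergent sum
\[g_1g_2=\sum_{m,n}\lambda_m\lambda_ns_m^*s_nw_n\]
into the parts $m=n$, $m<n$ and $m>n$. This gives
\[\sum_n\lambda_n^2w_n=g_1g_2-\tfrac12(g_3+g_4+g_5+g_6).\]
The Leibniz rule now yields \eqref{claim}.
\mn
\emph{Arbitrary elements.} Let $B$ be the norm closure of $\cD$, and let $x\in B$ with $\|x\|<\lambda_1^2$. Choose successively $x_n\in\cD$ with
\[\|x_n\|\leq\lambda_n^2,\qquad\|x-x_1-\dots-x_n\|<\lambda_{n+1}^2.\]
Each $\lambda_n^{-2}x_n$ is the mean of two unitaries in $\cD$. Thus $x$ is the mean of two series as in \eqref{claim}, and $\rk\Delta(x)\leq60\varepsilon$. By scaling, the same bound holds for every $x\in B$. Since $\varepsilon$ was arbitrary, $\Delta$ vanishes on $B$.

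Finally, $B$ is a weakly dense $C^*$-sub-algebra of $M$. By the non-commutative Lusin theorem, for every $x\in M$ there are $b\in B$ with $\rk(x-b)$ arbitrarily small, see Theorem 2.7.3 in \cite{Ped} or Theorem 4.3 in \cite{T}. Now \eqref{lipschitz} gives $\Delta(x)=0$.
\end{proof}

\section{Conclusion}

The vanishing of all $L^2$-Betti numbers forces neither a non-trivial center nor non-trivial central sequences. Together with \cite{HKSY}, Theorem \ref{separable} shows that $\beta_1^{(2)}$ takes both of the values $0$ and $\infty$ on separable full factors. By the dichotomy proved in \cite{HKSY}, no other value occurs.

We have not obtained separability and vanishing in all degrees for the same full factor. In particular, we do not know the higher $L^2$-Betti numbers of the factors in Theorem \ref{separable}. Our methods also leave open whether $\beta_1^{(2)}$ vanishes for every non-prime factor and every factor with a Cartan sub-algebra, as its continuous version does by Theorem 6.4 in \cite{T}.

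\end{document}
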